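\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\mix}[2]{[#1\,|\,#2]}
\DeclareMathOperator{\supp}{supp}

\title{An Optimal Algorithm for Continuous Non-monotone\\ Submodular Maximization under Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

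\begin{document}
\maketitle

\begin{abstract}
We determine how well a nonnegative, non-monotone, continuous submodular function can be maximized under a budget when coordinate-wise concavity is not assumed. The optimal ratio is $\frac49$. We give a polynomial-time $(\frac49-\epsilon)$-approximation for any fixed number of separable budget constraints together with a matroid constraint on the support. We also show that $\frac49+\epsilon$ requires exponentially many queries, even for smooth functions and the single constraint $\sum_i x_i\le\beta$. To our knowledge, no constant factor was previously known. Over the hypercube, submodular and DR-submodular functions have the same optimal ratio of $\frac12$ \citep{nrw}. Our results show that one linear constraint separates the two classes, since DR-submodular functions then admit a $0.464$-approximation \citep{aggarwaldu}.

The algorithm replaces each coordinate by a random variable, learns the tail probabilities of these variables by online linear optimization, and passes them through the map $p\mapsto\min\{p,(1+4p)/9\}$. Its analysis rests on a new inequality whose proof preserves the order of the tail probabilities at every step. The lower bound uses this same order, and needs only three values per coordinate.
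\end{abstract}

\section{Introduction}

Submodularity is one of the few properties under which non-convex objectives can be optimized with provable guarantees. A function $\F$ on a lattice is \emph{submodular} if every two points $x,y$ satisfy
\[
\F(x\vee y)+\F(x\wedge y)\le \F(x)+\F(y).
\]
On $\{0,1\}^n$ this is the familiar notion for set functions. We work on the cube $[0,1]^n$ and on the grid $\{0,\dots,m\}^n$, ordered coordinate-wise. On these lattices submodularity restricts only the interaction between different coordinates, and $\F$ may behave arbitrarily along any single one. The functions that are also concave along each coordinate form the smaller class of \emph{DR-submodular} functions.

\citet{nrw} proved that this extra concavity does not help in unconstrained maximization. Every nonnegative submodular function on the cube admits a $\frac12$-approximation, which is optimal already for set functions \citep{fmv,bfns}. They closed by asking for an extension from the cube to separable convex sets. We take up this question for sets defined by separable \emph{budgets} $\sum_i w_i(x_i)\le1$, such as the nonnegative parts of weighted $\ell_1$ and $\ell_2$ balls. The objective is nonnegative, need not be monotone, and is given by a value oracle on the whole cube.

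Budgets arise naturally in the applications that motivated the unconstrained problem.

\medskip\noindent\textbf{Quadratic programming.} A quadratic function is submodular exactly when the off-diagonal entries of its Hessian are non-positive. One positive diagonal entry destroys DR-submodularity. Norm bounds and sparsity bounds are both constraints of the kind we treat.

\smallskip\noindent\textbf{Revenue maximization.} In the model of \citet{bian}, a seller hands out free samples in a social network, and revenue is a non-monotone submodular function of the amounts given. A limited stock is a linear budget, and a limit on the number of recipients is a matroid constraint on the support.

\smallskip\noindent\textbf{Determinantal point processes.} The softmax objective of \citet{gillenwater} stays submodular when any separable regularizer is added, though it may lose concavity. A bound on the expected size of the selected set is a linear budget.

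\paragraph{Our results.} We give matching upper and lower bounds.
\begin{quote}
\emph{The best approximation ratio achievable with polynomially many queries for nonnegative continuous submodular maximization under a budget is $\frac49$.}
\end{quote}
The algorithm (Theorem~\ref{thm:alg}) handles any fixed number of budgets and a matroid constraint simultaneously, and the costs need not be convex. The lower bound (Theorem~\ref{thm:hard}) holds for the single constraint $\sum_ix_i\le\beta$, and also for the single constraint $|\supp(x)|\le\beta$. Both results apply to the integer lattice with three or more values per coordinate.

For DR-submodular functions, \citet{aggarwaldu} achieve $2\sqrt3-3\approx0.464$ over every down-closed convex set.\footnote{An earlier version of their paper obtains $0.4633$, which is also enough for the separation.} So although concavity has no effect on the optimal ratio over the cube, it provably improves that ratio under a budget. In particular, there is no approximation-preserving reduction from the budgeted problem to its DR-submodular or set-function special case.

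Our main technical contribution is Theorem~\ref{thm:lin}. It says that a fixed transformation of any product distribution earns $\frac49$ of the value of any point, up to an error that is linear in that point. Online learning then removes the error.

\paragraph{Further related work.}
Without concavity, the ratio $1-1/e$ is known for \emph{monotone} functions under a linear budget, both on the integer lattice \citep{soma} and on the cube \citep{feldmankarbasi}. For non-monotone functions on a box, \citet{gottschalk} and \citet{bian} obtained $\frac13$ before the result of \citet{nrw}. \citet{sahin} study constrained lattice submodular maximization through product distributions, with a rounding error that depends on the distance of the function from DR-submodularity. We use the same extension, written in the tail coordinates that \citet{bach} uses for minimization.

For set functions and DR-submodular functions under down-closed constraints, the ratio has risen from $1/e$ \citep{fns} through $0.401$ \citep{bf} and $\frac49$ \citep{aggarwallu} to $2\sqrt3-3$ \citep{aggarwaldu}. The hardness bound has fallen from $0.478$ \citep{ogv} to $8/17$ \citep{feldmankuhnle} and about $0.4704$ \citep{aggarwallu}. The two most recent algorithms reduce the problem to online linear optimization through the \emph{upper-linearization} framework of \citet{pedramfar}, and so does ours. The $\frac49$ of \citet{aggarwallu} requires DR-submodularity, and Remark~\ref{rem:slope} explains why the linear-fractional maps of those papers cannot be used here. Our lower bound follows the symmetry-gap method of \citet{vondrak}, with ingredients credited in Section~\ref{sec:hard}.

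\paragraph{Budgeted feasible sets.} We write $\supp(x)=\{i:x_i\ne0\}$.
\begin{definition}\label{def:K}
A \emph{budgeted set with $k$ budgets}, in the cube or in the grid, is a set
\[
\K=\Big\{x:\ \sum_{i=1}^n w_{ji}(x_i)\le1\ \text{ for all } j\in[k],\quad \supp(x)\in\mathcal I\Big\},
\]
where each cost $w_{ji}$ is nondecreasing with $w_{ji}(0)=0$, and $([n],\mathcal I)$ is a matroid given by an independence oracle. We write $\OPT$ for the maximum of the objective over $\K$.
\end{definition}
Every nonnegative convex cost that vanishes at $0$ qualifies. Remark~\ref{rem:limits} shows that no constant ratio is possible for general down-closed convex sets, or for separable constraints with costs of mixed sign.

\paragraph{Continuity and computation.} On the cube we assume, as \citet{nrw} do, that $\F$ is $C$-Lipschitz along each coordinate. This is used only to pass to a grid. Running times count oracle calls and elementary operations on real numbers.

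\section{Budgeted Submodular Maximization: Learning Tail Probabilities}\label{sec:alg}

Our first result is the approximation algorithm.

\begin{theorem}\label{thm:alg}
Fix $k$ and $\epsilon>0$. Given a nonnegative submodular function $f$ on $\{0,\dots,m\}^n$ and a budgeted set $\K$ with $k$ budgets, a randomized algorithm finds $\hat x\in\K$ with $\E f(\hat x)\ge(\frac49-\epsilon)\OPT$ in time polynomial in $n$ and $m$.

For a nonnegative submodular $\F$ on $[0,1]^n$ that is coordinate-wise $C$-Lipschitz, it finds $\hat x\in\K$ with $\E\F(\hat x)\ge(\frac49-\epsilon)\OPT-\delta$ in time polynomial in $n$ and $C/\delta$.
\end{theorem}

We first describe the relaxation. The chains are allowed to have different lengths.

\begin{definition}[Tail extension]
Let $f$ be defined on $\prod_i\{0,\dots,m_i\}$. The \emph{tail polytope} is
\[
\T=\{y:\ 1\ge y_{i,1}\ge y_{i,2}\ge\dots\ge y_{i,m_i}\ge0\ \text{ for all } i\in[n]\}.
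\]
For $y\in\T$, let $G(y)=\E f(Z)$, where $Z_1,\dots,Z_n$ are independent and $\Pr[Z_i\ge l]=y_{i,l}$.
\end{definition}
The $0/1$ vectors of $\T$ correspond to the points of the grid, and $G$ agrees with $f$ on them. Products of vectors, and scalar functions applied to vectors, are taken entrywise. The \emph{tail map} is
\[
h(p)=\min\Big\{p,\ \frac{1+4p}{9}\Big\}.
\]
It is nondecreasing, so it maps $\T$ into $\T$. It satisfies $h(p)\le p$, so it never increases an expected cost.

\begin{theorem}\label{thm:lin}
Let $f$ be nonnegative and submodular. For every $p\in\T$ there is a vector $g(p)$ such that
\[
G(h(p))\ \ge\ \tfrac49\,G(o)-\ip{g(p)}{o-p}\qquad\text{for every $0/1$ vector } o\in\T .
\]
An unbiased estimate of $g(p)$, with entries of size $O(\max f)$, can be computed with $O(\sum_im_i)$ queries.
\end{theorem}

The vector $g(p)$ is given explicitly in~\eqref{eq:g}. It does not depend on $o$, so a no-regret learner can drive the last term to zero on average. This is Algorithm~\ref{alg:main}. Section~\ref{sec:impl} rounds its output.

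\begin{algorithm}[ht]
\caption{Tail Learning}\label{alg:main}
\textbf{input}: function $f$, polytope $P\subseteq\T$, number of rounds $T$\;
Initialize an online linear maximization algorithm over $P$\;
\For{$j=1$ to $T$}{
Receive the learner's point $p^j\in P$\;
Give the learner an unbiased estimate $\hat g^j$ of $g(p^j)$ as its reward vector\;}
\Return{$h(p^j)$ for a uniformly random $j\in[T]$}
\end{algorithm}

\begin{remark}\label{rem:slope}
Any map that satisfies Theorem~\ref{thm:lin} has slope at least $\frac49$ everywhere. To see this, take $n=1$, $m_1=2$, and let $f$ be the indicator of the middle value, so that $G(y)=y_1-y_2$. Averaging the inequality over a random $o$ with mean $p$ gives $h(p_1)-h(p_2)\ge\frac49(p_1-p_2)$. The maps $p/(b+p)$ used for DR-submodular functions have slope at most $\frac14$ at $p=1$.
\end{remark}

\subsection{Analysis of the Tail Map (proof of Theorem~\ref{thm:lin})}

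Fix $p\in\T$ and a $0/1$ vector $o\in\T$. A \emph{profile} is a nondecreasing function $A:[0,1]\to[0,1]$, and we also write $A$ for the vector $A(p)\in\T$. For profiles $A\ge B$, define
\[
\mix AB=o\,A+(1-o)\,B .
\]
This vector lies in $\T$, because within each chain the ones of $o$ precede its zeros.

The plan is as follows. We pass from $G(h)$ to $G(o)$ through points of the form $\mix AB$, which depend on $o$. Each step produces a gradient term, and we evaluate these gradients only at profiles, which do not depend on $o$. The coefficient of each gradient is affine in $o$. The theorem follows once we show that the gradient terms have a nonnegative sum when $o$ is replaced by $p$. This last claim can be checked one entry at a time.

\subsubsection{Inequalities along chains.}

\begin{lemma}\label{lem:chain}
The following hold for points of $\T$.
\begin{enumerate}
\item[(a)] If $y\le y'$, then $\nabla G(y)\ge\nabla G(y')$. Hence $G$ is concave on the segment between any two comparable points $y,y'$, and $G(y)\ge G(y')+\ip{\nabla G(y)}{y-y'}$ for such points.
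\item[(b)] If $b\mapsto y_b$ is continuous and nondecreasing on a compact set of reals that carries a probability measure $\rho$, then $G(\int y_b\,d\rho)\ge\int G(y_b)\,d\rho$.
\item[(c)] Let $y^0\le\dots\le y^J$ with $J\ge2$, and let $a_0,\dots,a_J\ge0$ satisfy $a_0+a_J=\sum_{0<j<J}a_j$. If the vector $r=a_0y^0+a_Jy^J-\sum_{0<j<J}a_jy^j$ is nonnegative, then
\[
\sum_{0<j<J}a_jG(y^j)\ \ge\ a_0G(y^0)+a_JG(y^J)-\ip{\nabla G(y^0)}{r}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $G$ is a polynomial with
\begin{equation}\label{eq:grad}
\partial_{i,l}G(y)=\E\,[f(l,Z_{-i})-f(l-1,Z_{-i})].
\end{equation}
By submodularity, the difference inside the expectation is nonincreasing in $Z_{-i}$. If $y\le y'$, the corresponding random points can be coupled so that $Z\le Z'$. This proves the first claim, and the others follow by restricting $G$ to the segment.

(b) If $\rho$ has finite support, replace the two lowest points by their weighted mean. The points still form a chain, and by (a) the average value of $G$ does not decrease. Induction settles this case, and the general case follows by continuity.

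(c) For $1\le j\le J$, let $\lambda_j=\sum_{j\le l<J}a_l-a_J$. This sequence decreases from $a_0$ to $-a_J$, so there is an index $j_0$ with $\lambda_j\ge0$ for $j\le j_0$ and $\lambda_j\le0$ for $j>j_0$. In both cases (a) gives
\[
\lambda_j\big(G(y^j)-G(y^{j-1})\big)\ge\lambda_j\ip{\nabla G(y^{j_0})}{y^j-y^{j-1}}.
\]
The left sides sum to $\sum_{0<j<J}a_jG(y^j)-a_0G(y^0)-a_JG(y^J)$. The right sides sum to $-\ip{\nabla G(y^{j_0})}{r}$, which is at least $-\ip{\nabla G(y^0)}{r}$.
\end{proof}

\subsubsection{The weights and the profiles.}

If every entry of $p$ were at least $\frac15$, we could compare $h$ with points $\mix AB$ in which $B$ is the constant $\frac19$. For small entries this constant exceeds $h$. We therefore spread it into a distribution of \emph{heights} with mean $\frac19$ that reaches down to $0$. Small entries then rise more slowly than the height, much as in the measured continuous greedy algorithm of \citet{fns}.

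The set of heights is $\Hs=[0,\frac1{16}]\cup\{\frac16\}$. We also use a symbol $*$, which is a second copy of the height $\frac1{16}$. A dot denotes a derivative with respect to the height $b$. Put
\[
\omega=\Big(\frac{15}{16}\Big)^8\in(0.59,\,0.6),\qquad \nu=\frac89\Big(\frac{15}{16}\Big)^7=\frac{128}{135}\,\omega<0.57 .
\]
Let $\rho$ be the probability measure on $\Hs$ with density $8(1-b)^7$ on $[0,\frac1{16}]$ and an atom of mass $\omega$ at $\frac16$. For $b\le\frac1{16}$ define
\[
\kappa_b=\frac{56}{9(1-b)},\qquad \tau_b=\int_0^b\frac{15-\kappa_u}{8}\,du,
\]
and set
\[
\kappa_{1/6}=\tfrac{128}{15},\qquad \tau_*=\tau_{1/16}+\tfrac1{72},\qquad \tau_{1/6}=\tau_*+\tfrac{97}{1152}.
\]
Then $\omega\kappa_{1/6}=9\nu$. Since $1\le\dot\tau_b\le\frac{79}{72}$, we have
\begin{equation}\label{eq:tau}
b\le\tau_b\le\tfrac{79}{72}\,b\quad\text{for } b\le\tfrac1{16},\qquad\text{and}\qquad \tfrac19<\tau_{1/6}\le\tfrac16 .
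\end{equation}
Finally, let $\mu$ be the measure on $\Hs\cup\{*\}$ that equals $(15-\kappa_b)\,d\rho$ on $\Hs$ and has mass $\nu$ at $*$.

For a function $\varphi$ on $\Hs$ that is smooth on $[0,\frac1{16}]$, integration by parts gives
\begin{align}
\int\varphi_b\,d\rho&=\varphi_0+\int_0^{1/16}(1-b)^8\dot\varphi_b\,db+\omega(\varphi_{1/6}-\varphi_{1/16}),\label{eq:parts1}\\
\int\kappa_b\varphi_b\,d\rho&=\frac{64}9\varphi_0+\frac89\int_0^{1/16}\dot\varphi_b\,d\rho+\nu(9\varphi_{1/6}-8\varphi_{1/16}).\label{eq:parts2}
\end{align}

\begin{lemma}\label{lem:moments}
We have $\int b\,d\rho=\int\tau_b\,d\rho=\frac19$. Moreover, $\int d\mu=\frac{71}9$, $\int b\,d\mu=\frac79$ and $\int\tau_b\,d\mu=\frac{64}{81}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:parts1}, the first two integrals are
\[
\tfrac19(1-\tfrac{15}{16}\omega)+\tfrac5{48}\omega\qquad\text{and}\qquad\tfrac{15}{72}(1-\tfrac{15}{16}\omega)-\tfrac7{72}(1-\omega)+\tfrac{113}{1152}\omega,
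\]
and both equal $\frac19$. For the others, write $\int\varphi\,d\mu=15\int\varphi\,d\rho-(\int\kappa\varphi\,d\rho-\nu\varphi_*)$ and evaluate the bracket by~\eqref{eq:parts2}. For $\varphi=1$ it is $\frac{64}9$. For $\varphi=b$ it is $\frac89(1-\omega)+\frac{15}{16}\nu=\frac89$. For $\varphi=\tau$ it is $\frac19\mu([0,\frac1{16}])+\frac19\nu+\frac{97}{128}\nu$. Since $\mu(\{\frac16\})=9\cdot\frac{97}{128}\nu$, this equals $\frac19\int d\mu=\frac{71}{81}$.
\end{proof}

We now define the profiles as functions of a scalar $p\in[0,1]$. Write $q=1-p$ and $t=9p$. The upper part of Table~\ref{tab:profiles} defines $d$, $L_b$, $X_*$, $U_b$, $V_b$ and $W_b$ for $b\in\Hs$, using
\[
\gamma=\frac{41}{15}\,\omega d,\qquad \theta=p+\frac{64p}{9q}-\frac{\nu}{8}\,t(1-t).
\]
In addition, let
\[
X_b=L_b\ \ \text{for } b\le\tfrac1{16},\qquad X_{1/6}=L_{1/6}-d,\qquad Y=\min\{p,\tfrac16\}.
\]
Bars denote averages under $\rho$, as in $\bar X=\int X_b\,d\rho$. Lemma~\ref{lem:moments} gives the lower part of the table.

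\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cccc}
\toprule
 & (I) $p\le\frac19$ & (II) $\frac19\le p\le\frac15$ & (III) $p\ge\frac15$\\
\midrule
$d$ & $t^3/18$ & $(\frac16-p)^+$ & $0$\\
$L_b$ & $t^2b+t(1-t)\tau_b$ & $b$ & $b$\\
$X_*$ & $L_{1/16}+t(1-t^2)/72$ & $\frac1{16}$ & $\frac1{16}$\\
$U_b$ & $L_b$ & $b+\frac54(t-1)(\frac15-b)$ & $\min\{h,\frac49\}$\\
$V_b$ & $L_b+\gamma$ & $b+\frac{t-1}{q}(\frac59-b)+\gamma$ & $\frac59$\\
$W_b$ & $L_b+\theta(1-L_b)$ & $1$ & $1$\\
\midrule
$\bar X$ & $p-\omega d$ & $\frac19-\omega d$ & $\frac19$\\
$\bar U$ & $p$ & $p$ & $\min\{h,\frac49\}$\\
$\bar V$ & $p+\gamma$ & $\frac19+\frac{4(t-1)}{9q}+\gamma$ & $\frac59$\\
$\bar W$ & $p+\theta q$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{The profiles and their averages. In ranges (I) and (II), $h=p$. In range (III), $h=(1+4p)/9$.}
\label{tab:profiles}
\end{table}

We will also need the quantities
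\[
r_b=15-\kappa_b(1-X_b)-8U_b-6V_b-W_b,\qquad r_*=1+8X_*-9Y,\qquad s=8h-6\bar X-2\bar V .
\]

\begin{lemma}\label{lem:profiles}
The following hold for all $b\in\Hs$.
\begin{enumerate}
\item[(a)] The functions $X_b,U_b,V_b,W_b,X_*,Y$ and $2\bar V-\bar X$ are profiles. Also $X_b\le b$ and $X_*\le\frac1{16}$.
\item[(b)] $X_{1/16}\le X_*\le Y\le X_{1/6}$ and $Y\le h$.
\item[(c)] $X_b\le U_b\le V_b\le W_b$, and all four are nondecreasing in $b$.
\item[(d)] $\bar U\le h\le\bar V$ and $2\bar V-\bar X\le\bar W$.
\item[(e)] $r_b\ge0$ and $r_*\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In range (I), $\theta$ goes from $0$ to $1$, and its derivative in $t$ is at least $\frac{73}{81}-\frac\nu8>\frac79$. Hence
\begin{equation}\label{eq:theta}
\tfrac79\,t\le\theta\le1 .
\end{equation}
Also in range (I), by~\eqref{eq:tau},
\begin{equation}\label{eq:Xstar}
X_*=\tfrac t{16}+t(1-t)\big(\tau_{1/16}-\tfrac1{16}+\tfrac{1+t}{72}\big)\le\tfrac t{16}+\tfrac{39}{1152}\,t(1-t).
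\end{equation}

(a) Each function is continuous in $p$, vanishes at $p=0$, and is at most $1$ at $p=1$. So it suffices to check monotonicity within each range. The two upper bounds then follow by setting $p=1$.

In range (I) we differentiate in $t$. The derivative of $L_b$ lies between $\tau_b$ and $2b-\tau_b$, which are both nonnegative. The derivative of $X_{1/6}$ is concave in $t$, with nonnegative end values $\tau_{1/6}$ and $\frac16-\tau_{1/6}$. The derivative of $X_*$ is at least $\frac1{16}-\frac7{1152}-\frac1{36}>0$. Since $d$ and $\theta$ increase, so do $V_b$, $W_b=1-(1-\theta)(1-L_b)$ and $2\bar V-\bar X=p+\frac{97}{15}\omega d$.

In range (II), only $V_b$ and $2\bar V-\bar X$ need attention. The derivative of $(t-1)/q$ in $p$ is $8/q^2>10$. So their derivatives in $p$ are at least $10\cdot\frac7{18}-\frac{41}{15}\omega>0$ and $10\cdot\frac89-\frac{97}{15}\omega>0$. Range (III) is immediate.

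(b) Outside range (I), $X_{1/16}=X_*=\frac1{16}$ and $Y=X_{1/6}\ge\frac19$. In range (I), $Y=t/9$, and~\eqref{eq:Xstar} gives $X_*\le Y$. The ratio $X_{1/6}/t$ is concave in $t$, with end values $\tau_{1/6}$ and $\frac19$, so $Y\le X_{1/6}$. The remaining two inequalities are immediate.

(c) In range (I), $V_b\le W_b$ because $\gamma\le0.1\,t\le\frac79\cdot\frac56\,t\le\theta(1-L_b)$. In range (II), the coefficients $\frac54(t-1)$ and $(t-1)/q$ lie in $[0,1]$, and $\frac54(\frac15-b)\le\frac59-b$. The other comparisons follow from the table and from (a) and (b).

(d) In ranges (I) and (II), $h=\bar U\le\bar V$. In range (III), $\bar U\le h\le\frac59$. The last claim follows from (a) when $\bar W=1$. In range (I) it holds because $\frac{97}{15}\omega d\le0.22\,t\le\theta q$.

(e) For $p\le\frac15$, part (a) gives $U_b\le\frac15$ and $V_b\le\frac59$. So $r_b\ge15-\frac{128}{15}-\frac85-\frac{10}3-1>0$. In range (III),
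\begin{equation}\label{eq:rIII}
r_b=\tfrac{40}9-8\bar U=\max\{\tfrac{32}9q,\tfrac89\}\quad\text{for } b\le\tfrac1{16},\qquad r_{1/6}=r_0-\tfrac89\ge0 .
\end{equation}
Finally, $r_*=1-t+8X_*$ in range (I), and $r_*=9d$ otherwise.
\end{proof}

\subsubsection{Reduction to entrywise balance conditions.}

To each of the following profiles we attach a \emph{charge}, which is a vector that depends affinely on $o$. We write $s=s^+-s^-$ for the decomposition into positive and negative parts.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\text{profile}&\text{charge}\\ \hline
X_b,\ b\le\frac1{16}\qquad& c_b(o)=\frac89\dot X_b-o\,r_b\quad\text{(a density with respect to $\rho$)}\\
X_*& c_*(o)=\nu\,\big(8(X_*-X_{1/16})-o\,r_*\big)\\
Y& c_Y(o)=9\nu\,(1-o)(Y-X_*)\\
X_{1/6}& c_X(o)=9\nu\,(X_{1/6}-Y)-\omega\,o\,r_{1/6}\\
h& c_h(o)=8(h-\bar X)-8o\,(\bar U-\bar X+\bar V-h)-(1-o)\,s^-\\
\bar V& c_V(o)=(1-o)\,s^+-2o\,(\bar W-\bar V)
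\end{array}
\]
Let $\Gamma(o)$ be the sum of $\ip{\nabla G(\text{profile})}{\text{charge}}$ over the six rows, with the first row integrated over $[0,\frac1{16}]$ against $\rho$. As $\Gamma$ is affine in $o$, we can define
\begin{equation}\label{eq:g}
g(p)=-\frac1{16}\nabla\Gamma=\frac1{16}\sum_{\text{rows}}\big(c(\mathbf 0)-c(\mathbf 1)\big)\,\nabla G(\text{profile}).
\end{equation}
The coefficients in~\eqref{eq:g} are bounded by an absolute constant. To estimate $g(p)$, sample $b$ from $\rho$ for the first row, omitting that row if $b=\frac16$. Then estimate each gradient from one sample of $Z$ in~\eqref{eq:grad}. This proves the last sentence of Theorem~\ref{thm:lin}.

\begin{lemma}\label{lem:master}
For every $0/1$ vector $o\in\T$,
\begin{equation}\label{eq:master}
16\,G(h)\ \ge\ \frac{64}9\,G(\mathbf 0)+G\mix{\bar W}{2\bar V-\bar X}+\int G\mix1{X_b}\,d\mu+\Gamma(o).
\end{equation}
Equality holds if $G$ is replaced by any linear function.
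\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profiles}, all points below lie in $\T$ and are ordered as required.

\emph{Step 1: from $h$ to the average height.} Lemma~\ref{lem:chain}(a) gives
\begin{align*}
8G(h)&\ge8G\mix{\bar U}{\bar X}+8\ip{\nabla G(h)}{h-\bar X-o(\bar U-\bar X)},\\
8G(h)&\ge8G\mix{\bar V}{h}-8\ip{\nabla G(h)}{o(\bar V-h)},\\
8G\mix{\bar V}{h}&\ge6G\mix{\bar V}{\bar X}+2G(\bar V)+\ip{\nabla G\mix{\bar V}{h}}{(1-o)s},\\
2G(\bar V)&\ge2G\mix{\bar W}{\bar V}-2\ip{\nabla G(\bar V)}{o(\bar W-\bar V)},\\
2G\mix{\bar W}{\bar V}&\ge G\mix{\bar W}{\bar X}+G\mix{\bar W}{2\bar V-\bar X}.
\end{align*}
Since $h\le\mix{\bar V}{h}\le\bar V$, the inner product in the third line is at least
\[
\ip{\nabla G(\bar V)}{(1-o)s^+}-\ip{\nabla G(h)}{(1-o)s^-}.
\]
Adding the five lines, we obtain
\begin{multline*}
16G(h)\ge8G\mix{\bar U}{\bar X}+6G\mix{\bar V}{\bar X}+G\mix{\bar W}{\bar X}\\
+G\mix{\bar W}{2\bar V-\bar X}+\ip{\nabla G(h)}{c_h(o)}+\ip{\nabla G(\bar V)}{c_V(o)}.
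\end{multline*}

\emph{Step 2: one height at a time.} By Lemma~\ref{lem:chain}(b), the first three terms on the right total at least $\int H_b\,d\rho$, where
\[
H_b=8G\mix{U_b}{X_b}+6G\mix{V_b}{X_b}+G\mix{W_b}{X_b}.
\]
The three points in $H_b$ form a chain between $X_b$ and $\mix1{X_b}$. Since $r_b\ge0$, Lemma~\ref{lem:chain}(c) gives
\[
H_b\ge\kappa_bG(X_b)+(15-\kappa_b)\,G\mix1{X_b}-\ip{\nabla G(X_b)}{o\,r_b}.
\]

\emph{Step 3: down to the origin.} We have $X_0=\mathbf 0$, so~\eqref{eq:parts2} gives
\[
\int\kappa_bG(X_b)\,d\rho=\frac{64}9G(\mathbf 0)+\frac89\int_0^{1/16}\ip{\nabla G(X_b)}{\dot X_b}\,d\rho+\nu\big(9G(X_{1/6})-8G(X_{1/16})\big).
\]
We bound the last bracket by adding the following four inequalities. The third is Lemma~\ref{lem:chain}(c), and the others are Lemma~\ref{lem:chain}(a).
\begin{align*}
9G(X_{1/6})&\ge9G(Y)+9\ip{\nabla G(X_{1/6})}{X_{1/6}-Y},\\
9G(Y)&\ge9G\mix Y{X_*}+9\ip{\nabla G(Y)}{(1-o)(Y-X_*)},\\
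9G\mix Y{X_*}&\ge8G(X_*)+G\mix1{X_*}-\ip{\nabla G(X_*)}{o\,r_*},\\
8G(X_*)&\ge8G(X_{1/16})+8\ip{\nabla G(X_*)}{X_*-X_{1/16}}.
\end{align*}
Combining the three steps proves~\eqref{eq:master}. Every inequality used is an equality for a linear function.
\end{proof}

The remaining ingredient concerns only a scalar $p$. From now on, a charge written without an argument is evaluated at $o=p$.

\begin{proposition}[Balance conditions]\label{prop:balance}
For every $p\in[0,1]$:
\begin{enumerate}
\item[(B1)] $c_b\ge0$ for all $b\le\frac1{16}$, and $\int_0^{1/16}c_b\,d\rho+c_*\ge0$;
\item[(B2)] $c_X\le0$, $c_V\le0$, and $c_h+c_V\le0$;
\item[(B3)] $\int_0^{1/16}c_b\,d\rho+c_*+c_Y+c_X+c_h+c_V=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lin}, given Proposition~\ref{prop:balance}]
By Lemma~\ref{lem:chain}(a), the sum $\Gamma(p)$ cannot increase when a nonnegative charge is moved to a larger profile, or when a non-positive charge is moved to a smaller one. Using (B1), move the charges $c_b$ to $X_*$, and then move the total at $X_*$ to $Y$. Using (B2), move $c_X$ to $Y$, move $c_V$ to $h$, and then move the total at $h$ to $Y$. All charges now sit at $Y$, and they cancel by (B3). Thus $\Gamma(p)\ge0$, and
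\[
\Gamma(o)\ge-16\ip{g(p)}{o-p}.
\]

For each height $b>0$, including $*$, the function $X_b/b$ is a profile, and $\mix1{X_b}=(1-b)\,o+b\,\mix1{X_b/b}$. Concavity along this segment and nonnegativity of $G$ give $G\mix1{X_b}\ge(1-b)G(o)$. By Lemma~\ref{lem:moments}, the integral in~\eqref{eq:master} is therefore at least $\frac{64}9G(o)$. The two terms before it are nonnegative. Dividing by $16$ proves the theorem.
\end{proof}

\subsubsection{Verifying the balance conditions.}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We begin with (B3). Apply the equality case of Lemma~\ref{lem:master} to a function that returns one entry of its argument. The resulting identity is affine in the corresponding entry of $o$ and holds for $o=\mathbf 0$ and $o=\mathbf 1$. So it also holds at $o=p$, and the total charge is
\[
16h-\tfrac{71}9p-p\bar W-q\Big(\int X_b\,d\mu+2\bar V-\bar X\Big).
\]
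The terms in $d$ contribute $-\frac{97}{15}\omega d$ to the integral and $\frac{97}{15}\omega d$ to $2\bar V-\bar X$, so they cancel. In range (I), note that $X_*=t^2/16+t(1-t)\tau_*+t^2(1-t)/72$. By Lemma~\ref{lem:moments}, the total charge in the three ranges is
\begin{align*}
\text{(I)}\quad&\tfrac{73}9p-p(p+\theta q)-q\big(p(\tfrac{64}9-p)+\tfrac\nu8\,pt(1-t)+p\big)=pq\big(p+\tfrac{64p}{9q}-\tfrac\nu8t(1-t)-\theta\big)=0,\\
\text{(II)}\quad&\tfrac{64}9p-q\big(\tfrac79+\tfrac19+\tfrac{8(t-1)}{9q}\big)=0,\\
\text{(III)}\quad&\tfrac{16}9(1+4p)-\tfrac{80}9p-q\big(\tfrac79+1\big)=0 .
\end{align*}

For (B1) and (B2) we use the bounds
\begin{equation}\label{eq:num}
\int_0^{1/16}b\,d\rho=\frac19-\frac\omega6>\frac1{90},\qquad \int_0^{1/16}6\gamma\,d\rho=\frac{82}5\,\omega(1-\omega)\,d\ge3.9\,d,
\end{equation}
and the identity
\begin{equation}\label{eq:top}
c_h+c_V=16h-14q\bar X-8p\bar U-(2+4p)\bar V-2p\bar W .
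\end{equation}
The terms of~\eqref{eq:top} that involve $d$ add up to $\omega d\,(128-374p)/15$.

\medskip\noindent\textbf{Range (III).} By~\eqref{eq:rIII}, $c_b=\frac89-p\,r_b=\frac89\min\{(1-2p)^2,q\}\ge0$. Also $c_*=0$, so (B1) holds. Next, $c_X=-\omega p\,r_{1/6}\le0$. We have $s=\frac89(4p-1)$, so
\[
c_V=\tfrac89\big(q(4p-1)^+-p\big)\le0,
\]
because $p-q(4p-1)=(1-2p)^2$. Finally, \eqref{eq:top} gives $c_h+c_V=p\,r_0-\frac89\le0$.

\medskip\noindent\textbf{Range (II).} Put $u=t-1\in[0,\frac45]$. Since $\frac98\le\frac1q\le\frac54$, for $b\le\frac1{16}$ we have
\[
r_b=\tfrac{70}9-2u-\tfrac{10u}{3q}-b\big(14-10u-\tfrac{6u}q\big)-6\gamma\ \le\ \tfrac{70}9-\tfrac{23}4u-14b\big(1-\tfrac54u\big)-6\gamma .
\]
Moreover,
\[
9p\big(\tfrac{70}9-\tfrac{23}4u\big)=\tfrac{70}9+\tfrac{73}{36}u-\tfrac{23}4u^2\le\tfrac{70}9+\tfrac1{23}\big(\tfrac{73}{36}\big)^2<8,
\]
and $14(1-\frac54u)=\frac{315}2(\frac15-p)\ge157d$. It follows that $c_b=\frac89-p\,r_b\ge p\,(157\,b\,d+6\gamma)\ge0$. By~\eqref{eq:num}, the integral of $c_b$ is at least $5.6\,pd$, whereas $c_*=-9\nu pd\ge-5.2\,pd$. This proves (B1).

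Since $X_{1/6}=Y$, we have $c_X\le0$. Next,
\[
s=\tfrac89u\big(1-\tfrac1q\big)+\tfrac8{15}\omega d<0.02\qquad\text{and}\qquad2p(\bar W-\bar V)\ge\tfrac8{81},
\]
so $c_V\le0$. Finally, substitute $p=(1+u)/9$, $d=(\frac12-u)^+/9$ and $\bar V\ge\frac19+\frac u2+\gamma$ into~\eqref{eq:top}. Since $\omega(128-374p)/15\le3.5$, we get
\[
81(c_h+c_V)\le-(16-21u+26u^2)+(16-32u)^+\le0 .
\]

\medskip\noindent\textbf{Range (I).} For $b\le\frac1{16}$ we have
\[
r_b=(15-\kappa_b-\theta)(1-L_b)-6\gamma,\qquad \tfrac89\dot X_b=p\,\big(8t+(1-t)(15-\kappa_b)\big).
\]
Using $L_b\ge tb$, the bounds~\eqref{eq:theta}, and $\kappa_b(1-b)=\frac{56}9$, we find
\begin{align*}
c_b&=p\,\big(\theta-t(7-\kappa_b)+(15-\kappa_b-\theta)L_b+6\gamma\big)\\
&\ge p\,\big(\tfrac79t-t(7-\kappa_b)+(14-\kappa_b)\,tb+6\gamma\big)=p\,(14tb+6\gamma)\ge0 .
\end{align*}
By~\eqref{eq:Xstar}, $8X_*\le\frac t2+\frac12t(1-t)$, and so $c_*=\nu p\,(t(1-t)-8X_*)\ge-\frac\nu2pt^2$. Together with~\eqref{eq:num}, this yields
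\[
\int_0^{1/16}c_b\,d\rho+c_*\ \ge\ pt\,(0.15-0.29\,t+0.21\,t^2)\ \ge\ 0,
\]
since the quadratic has no real root. This proves (B1).

By~\eqref{eq:tau}, $L_{1/6}\le t/6$. Hence $X_{1/6}-Y\le p(1-t^2)/2$, and
\[
r_{1/6}=\big(\tfrac{97}{15}-\theta\big)(1-L_{1/6})-6\gamma-\tfrac{128}{15}d\ \ge\ 4.5-1.1\,t^3 .
\]
Therefore $c_X\le\omega p\,\big(\frac{64}{15}(1-t^2)-4.5+1.1\,t^3\big)\le0$.

Next, $d=\frac92p^2t$ and $\theta q=p\,\big(q+\frac{64}9-\frac98\nu q(1-t)\big)\ge p\,(8-0.65(1-t))$. So~\eqref{eq:top} gives
\[
c_h+c_V=-2p\theta q+\omega d\,\frac{128-374p}{15}\le p^2\big(-16+1.3(1-t)+t(23.04-7.48\,t)\big)\le0,
\]
where the last step uses $t(23.04-7.48\,t)=15.56-8.08(1-t)-7.48(1-t)^2$. Finally, $s=\frac8{15}\omega d\ge0$, so $c_h=8\omega d\,(1-\frac{56}{15}p)\ge0$. Thus $c_V\le c_h+c_V\le0$.
\end{proof}

\subsection{Polynomial-time Implementation (proof of Theorem~\ref{thm:alg})}\label{sec:impl}

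We use two published tools.

\medskip\noindent\textbf{Online conditional gradient} \citep{hazankale}. Let $P$ be a compact convex set of diameter $D$. There is a deterministic online algorithm that makes one linear optimization over $P$ per round and has the following guarantee. For every sequence of reward vectors $\hat g^1,\dots,\hat g^T$ of norm at most $R$, its points $p^j\in P$ satisfy $\sum_j\ip{\hat g^j}{o-p^j}=O(RDT^{3/4})$ for all $o\in P$.

\smallskip\noindent\textbf{Swap rounding} \citep{cvz}. Given a point $z$ of a matroid polytope, one can sample in polynomial time an independent set $S$ with $\Pr[i\in S]=z_i$ and $\Pr[i,i'\in S]\le z_iz_{i'}$ for $i\ne i'$. It satisfies $\E\phi(S)\ge\Phi(z)$ for every submodular set function $\phi$ with multilinear extension $\Phi$.\footnote{Monotonicity is not needed. After padding with dummy elements, the rounding is a martingale in the base polytope whose steps have the form $\lambda(e_i-e_{i'})$, and $\Phi$ is convex in these directions.}

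\begin{proposition}\label{prop:frac}
Let $N=\sum_im_i$, and let $M\ge\max f$ be known. The output $y$ of Algorithm~\ref{alg:main}, run with online conditional gradient, satisfies $\E G(y)\ge\frac49G(o)-O(MNT^{-1/4})$ for every $0/1$ vector $o\in P$.
\end{proposition}
\begin{proof}
Sum Theorem~\ref{thm:lin} over the rounds and take expectations. The estimate $\hat g^j$ is unbiased given the past, so $\E\ip{g(p^j)}{o-p^j}=\E\ip{\hat g^j}{o-p^j}$. Now apply the regret bound with $D\le\sqrt N$ and $R=O(M\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $k\ge1$ and $\epsilon<1$. Put $\xi=\epsilon/3$, $\eta=\xi^4/(16k^3)$ and $K=\lceil k/(\eta\xi)\rceil$. For a grid point $x$ and a set $S$, let $x_S$ be $x$ with the coordinates outside $S$ set to $0$.

\emph{Removing expensive values.} We adapt the enumeration of \citet{kst}. The algorithm tries every feasible point with at most $K$ nonzero coordinates as a guess, and completes each guess as described below. It returns the best point among all guesses and completions.

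Let $x^*$ be optimal. If $|\supp(x^*)|\le K$, we are done. Otherwise, order $\supp(x^*)$ greedily by marginal value for the submodular set function $S\mapsto f(x^*_S)$, and let $H$ consist of the first $K$ elements. Their marginal values are nonincreasing and sum to at most $\OPT$. So each later element has marginal value at most $\OPT/K$ with respect to $H$, and hence with respect to every superset of $H$. We analyze the guess $x^*_H$.

Fix the coordinates in $H$, contract $H$ in the matroid, and let $\beta_j$ be the unspent part of budget $j$. For $i\notin H$, delete a value $l\ge1$ from the $i$th chain if $H\cup\{i\}\notin\mathcal I$ or if $w_{ji}(l)>\eta\beta_j$ for some $j$. At most $k/\eta$ coordinates of $x^*$ take a deleted value, and setting them to $0$ loses at most $\xi\OPT$. Discard the chains that have only the value $0$ left and the budgets with $\beta_j=0$. Rescale the other budgets to $1$.

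We keep the names $f$ and $w_{ji}$ for this residual instance. Its objective is nonnegative and submodular on a product of chains, all its costs are at most $\eta$, and its optimum lies between $(1-\xi)\OPT$ and $\OPT$. For points with disjoint supports, submodularity and nonnegativity give
\begin{equation}\label{eq:subadd}
f(x\vee x')\le f(x)+f(x').
\end{equation}
Points with at most one nonzero coordinate are feasible. Let $M$ be $n$ times the largest value of such a point. Then $\max f\le M\le n\OPT$.

\emph{The fractional solution.} Let $P$ consist of the vectors $y\in\T$ for which $(y_{i,1})_i$ lies in the matroid polytope and
\[
\sum_{i,l}\big(w_{ji}(l)-w_{ji}(l-1)\big)\,y_{i,l}\le1\qquad\text{for every } j.
\]
The left side is the expected $j$th cost. The polytope $P$ contains the tail vector of every feasible point, and linear functions can be optimized over it in polynomial time by the ellipsoid method. The coefficients above are nonnegative and $h(p)\le p$, so $h(P)\subseteq P$. With $T=O((nN/\xi)^4)$ rounds, Proposition~\ref{prop:frac} gives $y\in P$ with
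\[
\E G(y)\ge\big(\tfrac49(1-\xi)-\xi\big)\OPT .
\]

\emph{Rounding.} Condition on $y$, and let $z_i=y_{i,1}$. Draw each $\Lambda_i$ independently from the distribution of $Z_i$ conditioned on $Z_i\ne0$, taking $\Lambda_i=0$ if $z_i=0$. Independently, draw $S$ by swap rounding from $(1-\xi)z$. The completion is $\Lambda_S$ if this point satisfies all budgets, and $\mathbf 0$ otherwise.

For fixed $\Lambda$, the set function $S\mapsto f(\Lambda_S)$ is nonnegative and submodular. Its multilinear extension $\Phi_\Lambda$ is concave along the segment from $\mathbf 0$ to $z$. Hence
\[
\E f(\Lambda_S)\ge\E\Phi_\Lambda((1-\xi)z)\ge(1-\xi)\,\E\Phi_\Lambda(z)=(1-\xi)\,G(y).
\]

It remains to bound the value lost when a budget is violated. Let $C_j$ be the $j$th cost of $\Lambda_S$. It is a sum of pairwise non-positively correlated variables in $[0,\eta]$, with mean at most $1-\xi$. So its variance is at most $\eta$, and by Chebyshev's inequality some budget is violated with probability at most $k\eta/\xi^2$.

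Split $S$ greedily into consecutive parts, starting a new part whenever a budget would be exceeded. Each part gives a feasible point, and each part except the last spends more than half of some budget. By~\eqref{eq:subadd}, $f(\Lambda_S)\le(1+2\sum_jC_j)\OPT$. The $L^2$ norm of $1+2\sum_jC_j$ is at most $4k$. By Cauchy--Schwarz, the expected loss is therefore at most $4k\sqrt{k\eta}\,\OPT/\xi=\xi\OPT$.

Altogether, the completion has expected value at least
\[
\big((1-\xi)(\tfrac49(1-\xi)-\xi)-\xi\big)\OPT\ge\big(\tfrac49-\epsilon\big)\OPT .
\]
There are at most $(nm+1)^K$ guesses, so the running time is polynomial.

\emph{The cube.} Restrict $\F$ to the grid of mesh $1/m$, where $m=\lceil Cn/\delta\rceil$. Rounding a feasible point down to this grid preserves feasibility and loses at most $\delta$.
\end{proof}

\section{Optimality of \texorpdfstring{$\frac49$}{4/9}: Three Values and One Linear Constraint}\label{sec:hard}

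Our second result shows that Theorem~\ref{thm:alg} cannot be improved, even for the simplest budget and even with access to derivatives.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there is $c>0$ such that the following holds for infinitely many $n$. There are an integer $\beta$ and a distribution over nonnegative $C^\infty$ submodular functions on $[0,1]^n$ for which every algorithm making at most $e^{cn}$ queries obtains expected value at most $(\frac49+\epsilon)\OPT$ under the constraint $\sum_ix_i\le\beta$. A query may return the value and all derivatives at any point of the cube. The functions have $\OPT\ge4$, and their values and Lipschitz constants are bounded in terms of $\epsilon$ alone.

The same holds under the constraint $|\supp(x)|\le\beta$, and for either constraint on the grid $\{0,\frac12,1\}^n$.
\end{theorem}

The instance has three parts. Two are known gadgets, the undirected cut of \citet{fmv} and the directed matching of \citet{vondrak}, both of which also appear in the instance of \citet{feldmankuhnle}. The third part rewards a coordinate for taking the middle value. It has no counterpart for set functions, and it is responsible for the drop to $\frac49$. As in \citet{qi}, we replicate one block of coordinates so that the budget effectively restricts only that block.

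\subsection{Analysis of the Hard Instance (proof of Theorem~\ref{thm:hard})}

Fix an integer $\ell\ge2$, and let $N$ be large. There are two publicly known blocks of coordinates, $\mathcal A$ of size $\ell^3N$ and $\mathcal B$ of size $2\ell N$. The budget is $\beta=(\ell^2+2\ell)N$. Partition $\mathcal A$ uniformly at random into equal parts $\mathcal A_1,\dots,\mathcal A_\ell$. Partition $\mathcal B$ uniformly at random into equal parts $\mathcal B_{j,1},\mathcal B_{j,2}$ for $j\in[\ell]$.

Choose smooth nondecreasing functions $\sigma_1,\sigma_2:[0,1]\to[0,1]$ such that $\sigma_1(0)=0$, $\sigma_1=1$ on $[\frac12,1]$, $\sigma_2=0$ on $[0,\frac12]$, and $\sigma_2(1)=1$. Then $\sigma_1\ge\sigma_2$. For a point $x$, define the following $2\ell+2$ statistics:
\begin{itemize}
\item $a_j$ is the average of $x_i$ over $\mathcal A_j$, for $j\in[\ell]$;
\item $b_j$ is the average of $\sigma_1(x_i)$ over $\mathcal B_{j,1}\cup\mathcal B_{j,2}$, for $j\in[\ell]$;
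\item $u_s$ is the average of $\sigma_2(x_i)$ over $\bigcup_j\mathcal B_{j,s}$, for $s=1,2$.
\end{itemize}
Let $v=v(x)=(a,b,u)$. Let $\bar v$ be obtained by replacing the entries of the three blocks with their means $\bar a,\bar b,\bar u$. The vector $\bar v$ does not depend on the random partitions, and $\bar b\ge\bar u$ always. Set
\[
Q(v)=2\sum_{j=1}^\ell a_j(1-b_j)+3\big(u_1(1-u_2)+u_2(1-u_1)\big)+2(\bar b-\bar u).
\]
Both $Q(v(x))$ and $Q(\bar v(x))$ are nonnegative.

\begin{lemma}\label{lem:gap}
There is a point $x^*\in\{0,\frac12,1\}^n$ with $|\supp(x^*)|\le\beta$ at which $Q(v)=6-4/\ell$ and $\|v-\bar v\|\ge\frac12$. At every point with $\sum_ix_i\le\beta$, we have $Q(\bar v)\le\frac83+4/\ell$.
\end{lemma}
\begin{proof}
Let $x^*$ equal $1$ on $\mathcal A_1$. For $j\ge2$, let it equal $1$ on $\mathcal B_{j,1}$ and $\frac12$ on $\mathcal B_{j,2}$. Let it be $0$ elsewhere. The three terms of $Q$ are then $2$, $3(1-1/\ell)$ and $1-1/\ell$. Also $a_1-\bar a=1-1/\ell\ge\frac12$.

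If $\sum_ix_i\le\beta$, then $\ell\bar a\le1+2/\ell$. Therefore
\[
Q(\bar v)\le\tfrac4\ell+2(1-\bar b)+6\bar u(1-\bar u)+2(\bar b-\bar u)=\tfrac4\ell+\tfrac83-6\big(\bar u-\tfrac13\big)^2.\qedhere
\]
\end{proof}

\paragraph{Hiding the partitions.} We use a logarithmic cutoff in the manner of \citet{vondrak}. Put $\Delta=v-\bar v$. The difference $Q(v)-Q(\bar v)$ is the homogeneous quadratic form
\[
R(\Delta)=-2\sum_j(a_j-\bar a)(b_j-\bar b)-6(u_1-\bar u)(u_2-\bar u).
\]
Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a parameter $\lambda\ge1$, let $\chi=\chi_0\big(1+\lambda^{-1}\ln(2\|\Delta\|)\big)$, with $\chi=0$ at $\Delta=0$. Then $\chi=1$ when $\|\Delta\|\ge\frac12$, and $\chi=0$ when $\|\Delta\|\le\eta:=e^{-\lambda}/2$. Let $e(v)=e(\bar v)$ be the mean of all entries of $v$, and define
\[
\widehat Q(v)=(1-\chi)\,Q(\bar v)+\chi\,Q(v)+\frac{1-e(v)^2}{\ell},\qquad \F(x)=\widehat Q(v(x)).
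\]

\begin{lemma}\label{lem:smooth}
If $\lambda$ is large enough in terms of $\ell$, then $\F$ is smooth, nonnegative and submodular.
\end{lemma}
\begin{proof}
Smoothness and nonnegativity follow from the construction. As functions of $v$, both $Q(v)$ and $Q(\bar v)$ have Hessians with non-positive entries. The Hessian of $\widehat Q$ is the sum of three matrices: a convex combination of these two Hessians, the matrix whose entries all equal $-2/(\ell(2\ell+2)^2)$, and the error
\[
\nabla\chi\,\nabla R^{\top}+\nabla R\,\nabla\chi^{\top}+R\,\nabla^2\chi .
\]
With constants depending only on $\ell$, we have
\[
|R|=O(\|\Delta\|^2),\quad\|\nabla R\|=O(\|\Delta\|),\quad\|\nabla\chi\|=O\Big(\frac1{\lambda\|\Delta\|}\Big),\quad\|\nabla^2\chi\|=O\Big(\frac1{\lambda\|\Delta\|^2}\Big).
\]
So the error is $O(1/\lambda)$, and for large $\lambda$ every entry of $\nabla^2\widehat Q$ is non-positive. Each entry of $v(x)$ is a sum of nondecreasing functions of single coordinates. Hence for $i\ne i'$,
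\[
\partial_i\partial_{i'}\F=(\partial_iv)^{\top}\,\nabla^2\widehat Q\,(\partial_{i'}v)\le0,
\]
which is equivalent to submodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\lambda$ as in Lemma~\ref{lem:smooth}. Then $\F\le2\ell+6$, and the Lipschitz constant of $\F$ is bounded in terms of $\ell$. By Lemma~\ref{lem:gap}, $\OPT\ge6-4/\ell\ge4$.

The function $\F_0(x)=Q(\bar v)+(1-e(\bar v)^2)/\ell$ does not depend on the partitions. It is at most $\frac83+5/\ell$ on feasible points. If $\|\Delta\|<\eta$ at $x$, then $\F=\F_0$ in a neighborhood of $x$.

For a fixed $x$, each statistic is the mean of at least $N$ numbers in $[0,1]$ sampled without replacement, and its expectation is the corresponding entry of $\bar v$. Hoeffding's inequality gives
\[
\Pr\big[\|\Delta\|\ge\eta\big]\le(4\ell+4)\exp\big(-N\eta^2/(\ell+1)\big).
\]

Fix the random bits of an algorithm and run it on $\F_0$. This determines at most $e^{cn}$ queries and one output, none of which depends on the partitions. If $c$ is small enough in terms of $\ell$, then with probability $1-e^{-\Omega(n)}$ all of these points have $\|\Delta\|<\eta$. In that event the algorithm behaves identically on $\F$ and obtains at most $\frac83+5/\ell$. Its expected ratio is therefore at most
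\[
\frac{8/3+5/\ell+o(1)}{6-4/\ell},
\]
which is less than $\frac49+\epsilon$ when $\ell$, and then $N$, are large.

Each variant in the theorem shrinks the feasible set while keeping $x^*$ feasible, so the same proof applies to it.
\end{proof}

\begin{remark}[Limits of the constraint class]\label{rem:limits}
No constant ratio is possible in polynomial time over arbitrary down-closed polytopes, unless $\mathrm P=\mathrm{NP}$. Indeed, maximizing $\sum_i\sigma_2(x_i)$ subject to $x_i+x_{i'}\le1$ for the edges of a graph is the maximum independent set problem \citep{zuckerman}.

No constant ratio is possible with polynomially many queries under one linear constraint with mixed signs either. This is essentially the example of \citet{vondrak}. In the proof above, take $\sigma_1(x)=x$, $Q=\sum_ja_j(1-b_j)$, and the constraint $\ell\bar a+\ell(1-\bar b)\le2$. Then $\OPT\ge1$, while $\F_0\le2/\ell$ on feasible points.
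\end{remark}

\section{Conclusion}
The optimal ratio for non-monotone continuous submodular maximization drops from $\frac12$ to exactly $\frac49$ once a budget is imposed. It drops no further under a fixed number of separable budgets and a matroid constraint. Our algorithm is randomized, queries infeasible points, and has a running time whose exponent depends on $\epsilon$. It would be useful to know which of these features can be avoided. The lower bound needs three values per coordinate. With two values, which is the case of set functions, the optimal ratio lies between $2\sqrt3-3$ and $0.4705$, and our results do not narrow that interval.

\end{document}
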